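# A short proof of the semiclassical limit from the Hartree to the Vlasov equation with singular interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lafleche's quantitative semiclassical limit from the Hartree to the Vlasov equation for singular interactions, including the Coulomb potential, and of the accompanying bounds on moments and on the spatial density, uniform in the Planck constant. The proof rests on pointwise inequalities and the $L^2$ estimate for the Schrödinger equation. It uses neither optimal transport maps nor trace inequalities. We also correct two assertions of the original statement and give counterexamples to them.

**Contents.** 1. Introduction. 2. Kinetic interpolation inequalities. 3. Conservation laws. 4. Propagation of moments. 5. Propagation of weighted norms. 6. The coupling estimate. A. Moments of non-even order. B. Two counterexamples.

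## 1. Introduction

### 1.1. Presentation of the problem

Let $d\ge2$ and let $K$ be a real even kernel on $\mathbb R^d$. We compare a probability density $f(t,x,\xi)$ solving
$$\partial_tf+\xi\cdot\nabla_xf+E_f\cdot\nabla_\xi f=0,\qquad E_f=-\nabla K*\rho_f,\quad \rho_f=\int f\,d\xi,\tag{Vlasov}$$
with an operator $\boldsymbol\rho(t)\ge0$ of trace one solving
$$i\hbar\,\partial_t\boldsymbol\rho=[H,\boldsymbol\rho],\qquad H=\tfrac12|\mathbf p|^2+V,\quad V=K*\rho.\tag{Hartree}$$
Here $\mathbf p=-i\hbar\nabla$ and $\rho(x)=\boldsymbol\rho(x,x)$. We write $E=-\nabla V$ and $h=2\pi\hbar$.

Lions and Paul [19] obtained the limit $\hbar\to0$ by compactness, and Golse and Paul [6] obtained a rate for Lipschitz forces. Lafleche [14] reached singular kernels in three stages: propagation of moments in the spirit of Lions and Perthame [20], propagation of weighted Schatten norms, and a quantum version of Loeper's stability estimate [21]. The scheme was extended in [15, 3] and is reviewed in [17]. Iacobelli and Lafleche [13] improved the Coulomb rate, still relying on the density bound of [14] and on Loeper's lemma. Results in strong topologies, such as [16], require a regular Vlasov solution and do not contain those of [14].

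We keep the three stages and shorten each of them.

- One splitting in momentum replaces the eigenvalue bounds and the vector-valued Gagliardo–Nirenberg theorem used in [14]. The resulting inequality for a moment involves only a Lebesgue norm of $\rho$, so there is no induction on the order.
- A Sobolev bound for a single wave function replaces the calculus of weighted Schatten norms.
- The Cauchy–Schwarz inequality, applied to an arbitrary coupling, replaces Loeper's lemma, and with it optimal maps and displacement convexity. The final differential inequality is linear with constant coefficients, even in the Coulomb case.

Several ideas are borrowed. The splitting follows Hedberg [10] and Maz'ya and Shaposhnikova [22], with low momenta treated as by Rumin [23] and Sabin [24]. The commutator expansion is from [14], and the evolved coupling is from [6]. Estimating the kernel directly along a coupling goes back to Dobrushin [4]; see [9, 11] for singular kernels and [5, Appendix B] for the use of maximal functions. Weighting positions differently from momenta is Iacobelli's idea [12].

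### 1.2. Notations and tools

We write $\|\cdot\|_s$ for the $L^s$ norm and $s'$ for the conjugate exponent. We set $\langle\mathbf p\rangle=(1+|\mathbf p|^2)^{1/2}$ and
$$\|A\|_{\mathcal L^r}=h^{-d/r'}(\operatorname{Tr}|A|^r)^{1/r},\qquad M_n=\operatorname{Tr}(|\mathbf p|^n\boldsymbol\rho),\qquad p_n'=r'+\frac dn,\qquad \mathfrak b_n=\frac{nr'+d}{n+1}.$$
For $r=\infty$, the first quantity is $h^{-d}$ times the operator norm.

Diagonalize $\boldsymbol\rho=\sum_j\lambda_j|\psi_j\rangle\langle\psi_j|$ and let $\Psi=(\sqrt{\lambda_j}\,\psi_j)_j$, a function with values in $\ell^2$. If $\mathbf p^m\Psi$ denotes the tensor of all derivatives of order $m$, then $\rho=|\Psi|^2$ and $M_{2m}=\|\mathbf p^m\Psi\|_2^2$.

As in [14], we take the Cauchy theory at fixed $\hbar$ for granted (see [2]): $\Psi$ keeps its initial Sobolev regularity, and $f$ is transported by its characteristics. Let $U(t)$ be the unitary propagator of $H(t)$, so that $\boldsymbol\rho(t)=U\boldsymbol\rho^{\rm in}U^*$ and $\Psi(t)=U\Psi^{\rm in}$. By Duhamel's formula, for Hilbert-valued functions,
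$$i\hbar\,\partial_tu=Hu+i\hbar\,v\quad\Longrightarrow\quad\frac d{dt}\|u\|_2\le\|v\|_2.\tag{1.1}$$

A coupling of $f$ and $\boldsymbol\rho$ is a family of operators $\boldsymbol\gamma(z)\ge0$ on $L^2(\mathbb R^d_y)$, indexed by $z=(x,\xi)$, with $\operatorname{Tr}\boldsymbol\gamma(z)=f(z)$ and $\int\boldsymbol\gamma\,dz=\boldsymbol\rho$. The pseudo-distance of [6] is defined by
$$W_{2,\hbar}(f,\boldsymbol\rho)^2=\inf_{\boldsymbol\gamma}\int\operatorname{Tr}\big((|y-x|^2+|\mathbf p-\xi|^2)\boldsymbol\gamma(z)\big)\,dz.$$
It is at least $\sqrt{d\hbar}$. We abbreviate $W(t)=W_{2,\hbar}(f(t),\boldsymbol\rho(t))$.

We use the weak Young inequality, the operator monotonicity of the square root, and the boundedness of the Hardy–Littlewood maximal operator $\mathcal M$ on $L^s$ for $s>1$. We also use two forms of Poincaré's inequality. For $u\in W^{1,1}_{\rm loc}$ and $x,y$ outside a null set,
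$$|u-u*\varphi|\le C\,|\nabla u|*\big(|x|^{1-d}\mathbf 1_{|x|<1}\big),\qquad \varphi=\mathbf 1_{B_1}/|B_1|,\tag{1.2}$$
$$|u(x)-u(y)|\le C|x-y|\big(\mathcal M|\nabla u|(x)+\mathcal M|\nabla u|(y)\big).\tag{1.3}$$
For the second, see [8].

Of the Besov space $B^1_{1,\infty}$ (see [1]) we need only that its elements are sums $\sum_{j\ge0}k_j$ with $\|k_j\|_1\le C2^{-j}$ and $\widehat{k_j}$ supported in $\{|\zeta|\le C2^j\}$.

Constants and bounds depend on $d$, $K$, the exponents and the assumed bounds on the data, but never on $\hbar$.

### 1.3. Main results

**Theorem 1.** *Let $r\in(1,\infty]$, let $n\ge2$ be even, and let $\nabla K\in L^{\mathfrak b,\infty}+L^\infty$ with $\mathfrak b\ge\mathfrak b_n$. Assume $\|\boldsymbol\rho^{\rm in}\|_{\mathcal L^r}+M_n^{\rm in}\le C$. Then there is $T\in(0,\infty]$, independent of $\hbar$, such that $M_n$ and $\|\rho\|_{p_n}$ are locally bounded on $[0,T)$. If also $\mathfrak b\ge\mathfrak b_2$, then $T=\infty$.*

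For $f$ we only need $\rho_f$ to be bounded on the time interval considered. Remark 4.2 deduces this from the assumptions on $f^{\rm in}$ made in [14]. All the semiclassical estimates take the form
$$W(t)\le\big(1+3\omega(e^{\omega t}-1)\big)\,W(0).\tag{1.4}$$

**Theorem 2.** *In the setting of Theorem 1, let $\nabla^2K\in L^q+L^\infty$ with $q\ge r'+d/n$. Then (1.4) holds for $t<T$ with*
$$\omega^2=C\Big(1+\sup_{[0,t]}\big(\|\rho\|_{q'}+\|\rho_f\|_{q'}\big)\Big).$$
*In particular $W(t)\le C_tW(0)$.*

**Theorem 3.** *Let $\nabla K\in L^{\mathfrak b}+L^\infty$ with $1<\mathfrak b<\infty$. Let $n>d$ and $n_1\ge\frac{\mathfrak b(n-1)+d}{\mathfrak b-1}$ be even integers, and assume*
$$\|\boldsymbol\rho^{\rm in}\|_{\mathcal L^\infty}+\sum_{i=1}^d\|\mathbf p_i^n\boldsymbol\rho^{\rm in}\|_{\mathcal L^\infty}+M_{n_1}^{\rm in}\le C.$$
*Then there is $T>0$, independent of $\hbar$ and infinite if $\mathfrak b\ge\frac{d+2}3$, such that*
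$$M_{n_1},\qquad\|\langle\mathbf p\rangle^{n/2}\boldsymbol\rho\,\langle\mathbf p\rangle^{n/2}\|_{\mathcal L^\infty},\qquad\|\rho\|_\infty$$
*are locally bounded on $[0,T)$. So are the norms $\|\mathbf p_i^n\boldsymbol\rho\|_{\mathcal L^\infty}$ if $n_1\ge2n-2$, which is automatic when $\mathfrak b\le2$.*

*Moreover, with $D=1+\sup_{[0,t]}(\|\rho\|_\infty+\|\rho_f\|_\infty)$, estimate (1.4) holds for $t<T$*

*(a) with $\omega^2=CD$, if $\nabla^2K\in L^q+L^\infty$ for some $q>1$;*

*(b) with $\omega^2=CD\big(1+\ln_+\frac1{W(0)}\big)$, if $\nabla K\in B^1_{1,\infty}+W^{1,\infty}$.*

Case (b) includes the Coulomb and gravitational kernels, with any $\mathfrak b<\frac d{d-1}$. As in [14], the result for them is global in time for $d=2$ and local for $d=3$.

**Remark 1.1.** Theorem 1 contains [14, Theorem 3]. Theorem 2 contains [14, Theorem 4], because there $r'<q<2\le d$, so that an even $n_1\ge d/(q-r')$ is at least $4$ and $\mathfrak b_{n_1}\le\mathfrak b_4$. The proof in [14] treats even $n_1$ only; Appendix A covers the other values. Allowing $L^\infty$ in place of $L^2$ for $\nabla^2K$ also removes the restriction $a>\frac d2-2$ on $K=|x|^{-a}$.

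**Remark 1.2.** Theorem 3 contains [14, Theorem 5] except for two assertions, which are false as printed.

1. In the Besov case, [14] announces $W(t)\le C_T(W(0)+\sqrt\hbar)$ and a second bound involving $W(0)^{e^{t/\sqrt2}}$. Its argument only gives a Hölder bound of Loeper's type, which is how the result is restated in [15]. Case (b) is stronger than that bound: it gives $W(t)\le C_{t,\varepsilon}W(0)^{1-\varepsilon}$ for $W(0)\le1$ and every $\varepsilon>0$, and it has the rate of [13]. Proposition B.1 shows that this rate is optimal in the Besov class, so both printed bounds fail. We do not know whether the loss occurs for the Coulomb kernel itself.
2. The bound on $\mathbf p_i^n\boldsymbol\rho$ is stated in [14] without the condition $n_1\ge2n-2$, although the proof there uses moments of order up to $2n-2$. Proposition B.2 shows that the condition cannot simply be dropped. No other conclusion needs it.

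Sections 2 to 4 prove Theorem 1. Section 5 proves the bounds in Theorem 3, and Section 6 proves the semiclassical estimates. These proofs do not use the appendices.

## 2. Kinetic interpolation inequalities

**Lemma 2.1.** *Let $n=2m\ge2$, $r\in(1,\infty]$, $s\in[1,\infty]$, and let $0\le k\le m$ be an integer. Then*
$$\|\rho\|_{p_n}\le C\|\boldsymbol\rho\|_{\mathcal L^r}^\theta M_n^{1-\theta},\qquad\theta=r'/p_n',\tag{2.1}$$
$$\big\||\mathbf p^k\Psi|^2\big\|_\alpha\le C\|\rho\|_s^{1-2k/n}M_n^{2k/n},\qquad\frac1{\alpha'}=\frac{1-2k/n}{s'},\tag{2.2}$$
$$\|\mathbf p^k\rho\|_\beta\le C\|\rho\|_s^{1-k/n}M_n^{k/n},\qquad\frac1{\beta'}=\frac{1-k/n}{s'}.\tag{2.3}$$

*Proof.* Put $R=\mathcal M|\Psi|$ and $G=\mathcal M|\mathbf p^m\Psi|$. The maximal theorem gives $\|R^2\|_s\le C\|\rho\|_s$ and $\|G^2\|_1\le CM_n$.

For $\phi\in C_c^\infty$, the operator $\phi(\mathbf p/\mu)$ is convolution with an $L^1$-normalized dilate of a Schwartz function. Hence $|\phi(\mathbf p/\mu)u|\le C_\phi\mathcal M|u|$, uniformly in $\mu$ and $\hbar$.

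Fix $\chi\in C_c^\infty$ equal to $1$ near $0$, and let $P_\mu=\chi(\mathbf p/\mu)$. The symbol of $P_{2\mu}-P_\mu$ vanishes near $0$, so $\mathbf p^k(P_{2\mu}-P_\mu)=\mu^{k-m}\phi(\mathbf p/\mu)\mathbf p^m$ for a tensor-valued $\phi\in C_c^\infty$. Summing over $\mu,2\mu,4\mu,\dots$, we get for $k<m$
$$|\mathbf p^kP_\mu\Psi|\le C\mu^kR,\qquad|\mathbf p^k(1-P_\mu)\Psi|\le C\mu^{k-m}G.\tag{2.4}$$
Choosing $\mu^m=G/R$ at each point yields $|\mathbf p^k\Psi|\le CR^{1-k/m}G^{k/m}$, which also holds for $k=m$. Leibniz's rule then gives $|\mathbf p^k\rho|\le CR^{2-k/m}G^{k/m}$. Hölder's inequality proves (2.2) and (2.3).

For (2.1), note that $P_\mu$ is convolution with a function whose squared $L^2$ norm is $C(\mu/h)^d$. Bessel's inequality gives $\sum_j|P_\mu\psi_j|^2\le C(\mu/h)^d$. By Hölder's inequality in $j$, with $\Psi_r=(\lambda_j^{r/2}\psi_j)_j$,
$$|P_\mu\Psi|^2\le C(\mu/h)^{d/r'}|P_\mu\Psi_r|^{2/r}\le C\mu^{d/r'}F,\qquad F=h^{-d/r'}(\mathcal M|\Psi_r|)^{2/r}.$$
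Here $\|F\|_r\le C\|\boldsymbol\rho\|_{\mathcal L^r}$. For $r=\infty$, take $F$ to be the constant $\|\boldsymbol\rho\|_{\mathcal L^\infty}$.

Together with (2.4), this gives $\rho\le C(\mu^{d/r'}F+\mu^{-n}G^2)$. Optimizing in $\mu$, we find $\rho\le CF^\theta G^{2(1-\theta)}$, and Hölder's inequality gives (2.1). ∎

The classical analogue of (2.1), with $\|f\|_r$ and $M_n=\iint|\xi|^nf$, holds for every real $n>0$. It follows by splitting the integral defining $\rho_f$ at $|\xi|=\mu$.

## 3. Conservation laws

The norms $\|\boldsymbol\rho\|_{\mathcal L^r}$ are constant in time because $U$ is unitary, and likewise the norms $\|f\|_r$. We absorb them into the constants.

**Lemma 3.1.** *In the setting of Theorem 1, if $\mathfrak b\ge\mathfrak b_2$, then $M_2\le C(1+t)^2$. The same holds for the Vlasov equation.*

*Proof.* Write $K=K_1+K_2$ with $K_2=K*\varphi$, so that $\nabla K_2\in L^\infty$. We have $\nabla K\in L^b+L^\infty$ for all $1\le b<\mathfrak b_2$, and
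$$\frac1{\mathfrak b_2}-\frac1{p_2'}=\frac1{2r'+d}<\frac1d.$$
So (1.2) and Young's inequality give $K_1\in L^{p_2'}+L^\infty$. By (2.1), $\|K_1*\rho\|_\infty\le C(1+M_2^{1-\theta})$ with $\theta>0$. Therefore $\mathcal E=M_2+\int\rho\,K_1*\rho$ satisfies $M_2\le2\mathcal E+C$, and $\mathcal E(0)\le C$.

Let $j=\operatorname{Re}\langle\Psi,\mathbf p\Psi\rangle_{\ell^2}$, or $j=\int\xi f\,d\xi$ in the classical case. Then $\partial_t\rho+\operatorname{div}j=0$ and $M_2'=2\int j\cdot E$. Since $K_1$ is even,
$$\mathcal E'=-2\int j\cdot\nabla K_2*\rho\le C\|j\|_1\le CM_2^{1/2},$$
and the result follows. ∎

## 4. Propagation of moments

We may assume $\mathfrak b<\infty$. Define $s$ by $s'=\mathfrak b(1+1/n)$.

**Proposition 4.1.** *For both equations,*
$$\frac d{dt}M_n^{1/n}\le C\big(1+\|\rho\|_s^{1+1/n}\big).\tag{4.1}$$

*Proof.* **Classical case.** Here $n\ge2$ may be real, and $\rho$ stands for $\rho_f$. By Hölder's inequality, the left side is at most $(\int|E_f|^n\rho_f)^{1/n}$. The bounded part of $\nabla K$ contributes a constant. The other part contributes at most $C\|\rho_f\|_s^{1+1/n}$, because convolution with it maps $L^s$ to $L^{ns'}$.

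**Quantum case.** Let $u$ solve $i\hbar\,\partial_tu=Hu$. Then $\mathbf p^mu$ solves the same equation with source $[\mathbf p^m,V]u$. Since $\mathbf pV=i\hbar E$, Leibniz's rule and (1.1) give
$$\frac d{dt}\|\mathbf p^mu\|_2\le C\sum_{k+l=m-1}\big\|\,|\nabla K*\mathbf p^k\rho|\;|\mathbf p^lu|\,\big\|_2.\tag{4.2}$$
Take $u=\Psi$ and $m=n/2$. Let $\beta$ be the exponent of (2.3) at order $k$, and $\alpha$ that of (2.2) at order $l$. As $\frac{k+l}n=\frac12-\frac1n$,
$$\frac1{\beta'}+\frac1{2\alpha'}=\frac1{s'}\Big(\frac32-\frac{k+l}n\Big)=\frac1{\mathfrak b}.$$
So convolution with the $L^{\mathfrak b,\infty}$ part of $\nabla K$ maps $L^\beta$ to $L^{2\alpha'}$. The contribution of this part to (4.2) is at most
$$C\|\mathbf p^k\rho\|_\beta\,\big\||\mathbf p^l\Psi|^2\big\|_\alpha^{1/2}\le C\|\rho\|_s^{1+1/n}M_n^{1/2-1/n}.$$
The bounded part of $\nabla K$ is treated in the same way, with $s=\alpha=\beta=1$. The left side of (4.2) is $\frac d{dt}M_n^{1/2}$, so (4.1) follows. ∎

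*Proof of Theorem 1.* Put $N=M_n^{1/n}$. The hypothesis $\mathfrak b\ge\mathfrak b_n$ says exactly that $s\le p_n$. So (2.1) and (4.1) give $N'\le C(1+N)^{n+1}$, which proves the local statement.

Now let $\mathfrak b\ge\mathfrak b_2$. By Lemma 3.1, $M_2$ and $\|\rho\|_{p_2}$ are locally bounded on $[0,\infty)$. If $s\le p_2$, so is the right side of (4.1).

Otherwise $p_2<s\le p_n$. We interpolate between $\|\rho\|_{p_2}$ and $\|\rho\|_{p_n}\le CN^{d/p_n'}$, the latter having weight $\frac{p_n'(p_2'-s')}{s'(p_2'-p_n')}$. This gives
$$\|\rho\|_s^{1+1/n}\le C_tN^\Theta,\qquad\Theta=\frac{p_2'/\mathfrak b-1-1/n}{1/2-1/n}.$$
Since $\mathfrak b\ge\mathfrak b_2=\frac23p_2'$, we have $\Theta\le1$, and Grönwall's lemma concludes. ∎

**Remark 4.2.** The assumptions on $f^{\rm in}$ in [14] are those of [20] and are stated for $d=3$. They require that $f^{\rm in}$ be bounded, have a finite moment of order $n_0>d(d-1)=6$, and satisfy for all $R>0$
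$$\operatorname*{ess\,sup}\{f^{\rm in}(y-t\xi,w):|y-x|\le Rt^2,\ |w-\xi|\le Rt\}\in L^\infty_{\rm loc}(\mathbb R_+,L^\infty_xL^1_\xi).$$
(We have corrected the sign of $t\xi$.)

These assumptions imply that $\rho_f$ is bounded. By (1.2) or the Besov embedding, the kernels of Theorems 2 and 3(a), (b) satisfy $\nabla K\in L^b+L^\infty$ for all $1\le b<\frac d{d-1}$, in particular for $b=1+d/n_0$. The proof above, applied to $f$ with $r=\infty$ and $n=n_0$, bounds $\|\rho_f\|_{b'}$ and hence $\|E_f\|_\infty$. It does so for all times if $\mathfrak b\ge\frac{d+2}3$. Along characteristics, $f(t,x,\xi)$ is then dominated by the displayed function.

## 5. Propagation of weighted norms

*Proof of the bounds in Theorem 3.* The hypothesis on $n_1$ reads
$$\mathfrak b\ge\frac{n_1+d}{n_1-(n-1)},\qquad n_1\ge n.\tag{5.1}$$
So Theorem 1 applies with $r=\infty$ at order $n_1$. It provides $T$ and the bounds on $M_{n_1}$ and $\|\rho\|_{p_{n_1}}$.

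**Step 1. The propagator.** Let $k\le\min(n-1,n_1/2)$. Apply (2.3) at order $n_1$, with $s=1$ and with $s=p_{n_1}$. This bounds $\mathbf p^k\rho$ in $L^1\cap L^\beta$, where $\beta'=\frac{n_1+d}{n_1-k}\le\mathfrak b$ by (5.1). Hence $\|\nabla K*\mathbf p^k\rho\|_\infty\le C_t$.

For $1\le m\le\min(n,n_1/2+1)$, inequality (4.2) therefore becomes
$$\frac d{dt}\|\mathbf p^mu\|_2\le C_t\big(\|u\|_2+\|\mathbf p^mu\|_2\big).$$
By Grönwall's lemma, $B_m=\langle\mathbf p\rangle^mU(t)\langle\mathbf p\rangle^{-m}$ has operator norm at most $C_t$. The value $m=n/2$ is always allowed, and $m=n$ is allowed if $n_1\ge2n-2$.

**Step 2. The density operator.** The assumption on the data is equivalent to $\|\langle\mathbf p\rangle^n\boldsymbol\rho^{\rm in}\|_{\mathcal L^\infty}\le C$. If $n_1\ge2n-2$, the identity $\langle\mathbf p\rangle^n\boldsymbol\rho(t)=B_n\langle\mathbf p\rangle^n\boldsymbol\rho^{\rm in}U^*$ propagates this bound.

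In all cases $(\boldsymbol\rho^{\rm in})^2\le C^2h^{2d}\langle\mathbf p\rangle^{-2n}$. Taking square roots gives $\boldsymbol\rho^{\rm in}\le Ch^d\langle\mathbf p\rangle^{-n}$, so
$$\langle\mathbf p\rangle^{n/2}\boldsymbol\rho(t)\langle\mathbf p\rangle^{n/2}\le Ch^dB_{n/2}B_{n/2}^*\le C_th^d.$$
Thus $\boldsymbol\rho(t)\le C_th^d\langle\mathbf p\rangle^{-n}$. For every $\phi\in C_c(\mathbb R^d,\mathbb R)$ it follows that
$$\int\rho\,\phi^2=\operatorname{Tr}(\phi\boldsymbol\rho\phi)\le C_th^d\operatorname{Tr}(\phi\langle\mathbf p\rangle^{-n}\phi)=C_t\int\phi^2\int\langle\xi\rangle^{-n}d\xi.$$
Since $n>d$, this bounds $\|\rho\|_\infty$. ∎

## 6. The coupling estimate

All our kernels satisfy, for $x,y$ outside a null set, an inequality of the form
$$|\nabla K(x)-\nabla K(y)|\le|x-y|\big(g(x)+g(y)\big)+e(x)+e(y).\tag{6.1}$$
Here $g,e\ge0$, and we may take them even.

**Lemma 6.1.** *(a) If $\nabla^2K\in L^q+L^\infty$ with $q>1$, then (6.1) holds with $g\in L^q+L^\infty$ and $e=0$.*

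*(b) If $\nabla K\in B^1_{1,\infty}+W^{1,\infty}$, then for every integer $J\ge1$ it holds with $\|g\|_{L^1+L^\infty}\le CJ$ and $\|e\|_1\le C2^{-J}$.*

*Proof.* Part (a) is (1.3).

In (b), the Lipschitz part adds a constant to $g$. Write the other part as $\sum k_j$. Then $k_j=k_j*\phi_j$, where $\phi_j=2^{jd}\phi(2^j\cdot)$ for a fixed Schwartz function $\phi$. With $w=(1+|x|)^{-d-1}$, we have
$$|\phi(x)-\phi(y)|\le C|x-y|\big(w(x)+w(y)\big),$$
by the mean value theorem if $|x-y|\le1$ and trivially otherwise. So $k_j$ satisfies (6.1) with no $e$ term and with $g_j=C2^j|k_j|*w_j$, where $w_j=2^{jd}w(2^j\cdot)$. Note that $\|g_j\|_1\le C$. Take $g=\sum_{j<J}g_j$ and $e=\sum_{j\ge J}|k_j|$. ∎

Set
$$L=\|g*\rho_f\|_\infty+\|g*\rho\|_\infty,\qquad\delta=\|e*\rho_f\|_\infty+\|e*\rho\|_\infty.$$

**Lemma 6.2.** *For any random variables $X,Y$ with laws $\rho_f$ and $\rho$,*
$$\|E_f(X)-E(Y)\|_{L^2}\le2L\|X-Y\|_{L^2}+\delta.$$

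*Proof.* Let $(X',Y')$ be an independent copy of $(X,Y)$, and let $\mathbb E'$ be the expectation over it. Put $\Delta=|X-Y|$, $\Delta'=|X'-Y'|$ and $\Gamma=g(X-X')+g(Y-Y')$. The kernel $\Gamma$ is symmetric in the two copies, and $\mathbb E'\Gamma\le L$. By (6.1),
$$|E_f(X)-E(Y)|\le\mathbb E'|\nabla K(X-X')-\nabla K(Y-Y')|\le L\Delta+\mathbb E'(\Gamma\Delta')+\delta.$$
By Cauchy–Schwarz and symmetry,
$$\mathbb E\big[\mathbb E'(\Gamma\Delta')\big]^2\le L\,\mathbb E\,\mathbb E'(\Gamma\Delta'^2)\le L^2\,\mathbb E\Delta^2.\qquad∎$$

**Proposition 6.3.** *If a constant $\omega$ satisfies $1+2L\le\omega^2$ and $\delta\le\omega^2W(0)$ on $[0,t]$, then (1.4) holds.*

*Proof.* Let $\boldsymbol\gamma$ be a coupling of the initial data with finite cost $c_0^2\ge W(0)^2$. Let $Z_t=(X_t,\Xi_t)$ be the Vlasov flow, which preserves Lebesgue measure. Then $\boldsymbol\gamma_t(Z_t(z))=U(t)\boldsymbol\gamma(z)U(t)^*$ defines a coupling of $f(t)$ and $\boldsymbol\rho(t)$.

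Given an orthonormal basis $(\phi_j)$ of $L^2$, put $u(t,z,\cdot)=(U(t)\boldsymbol\gamma(z)^{1/2}\phi_j)_j$. The cost of $\boldsymbol\gamma_t$ is $a^2+b^2$, where
$$a=\|(y-X_t)u\|_{L^2(dz\,dy)},\qquad b=\|(\mathbf p-\Xi_t)u\|_{L^2(dz\,dy)}.$$
Since $[y,H]=i\hbar\mathbf p$ and $[\mathbf p,H]=i\hbar E$,
$$(i\hbar\partial_t-H)(y-X_t)u=i\hbar(\mathbf p-\Xi_t)u,$$
$$(i\hbar\partial_t-H)(\mathbf p-\Xi_t)u=i\hbar\big(E(y)-E_f(X_t)\big)u.$$
Under the probability $|u|^2dz\,dy$, the variables $X_t$ and $y$ have laws $\rho_f(t)$ and $\rho(t)$. So (1.1) and Lemma 6.2 give
$$a'\le b,\qquad b'\le2La+\delta\le\omega^2(a+c_0).$$
The quantity $S=\omega(a+c_0)+b$ satisfies $S'\le\omega S$ and $S(0)\le3\omega c_0$. Therefore
$$\frac d{dt}\sqrt{a^2+b^2}\le b+\omega^2(a+c_0)\le\omega S\le3\omega^2c_0e^{\omega t}.$$
Integrate in time and let $c_0\downarrow W(0)$. ∎

*Proof of Theorem 2 and end of the proof of Theorem 3.* In Theorem 2 and in case (a), Lemma 6.1(a) gives $\delta=0$ and $L\le C(1+\|\rho\|_{q'}+\|\rho_f\|_{q'})$. In Theorem 2, $\|\rho\|_{q'}$ is bounded because $q'\le p_n$. In case (a) it is at most $D$.

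In case (b), let $J\ge1$ be the least integer with $2^{-J}\le W(0)$. Then
$$L\le CDJ\le CD\Big(1+\ln_+\frac1{W(0)}\Big),\qquad\delta\le CD\,W(0).$$
In each case Proposition 6.3 applies with the stated $\omega$. ∎

## Appendix A. Moments of non-even order

Theorems 1 and 2 extend to real $n=2m>2$. Write $\Lambda=\langle\mathbf p\rangle$, and replace $\mathbf p^k$ by $\Lambda^k$ and $M_n$ by $\|\Lambda^m\Psi\|_2^2$.

The proof of (2.1) and (2.2) then works for real $k<m$. For $\mu\ge1$, decompose $P_\mu$ dyadically as well. For $\mu<1$, use $|\Lambda^k\Psi|\le C\mathcal M|\Lambda^m\Psi|$.

Leibniz's rule is replaced by the Kato–Ponce inequalities [18, Theorem 1.9] and [7, Theorem 1]. After rescaling $x$ by $\hbar$, they state that for $1\le s,\alpha<\infty$ and $\frac1\beta=\frac1{2s}+\frac1{2\alpha}$,
$$\hbar^{-1}\|[\Lambda^m,V]u\|_2\le C\big(\|\Lambda^{m-1}E\|_{2s'}\|u\|_{2s}+\|E\|_{2\alpha'}\|\Lambda^{m-1}u\|_{2\alpha}\big),$$
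$$\big\|\Lambda^{m-1}|u|^2\big\|_\beta\le C\|\Lambda^{m-1}u\|_{2\alpha}\|u\|_{2s}.$$
They pass to $\Psi$ on taking $u=\sum_j\pm\sqrt{\lambda_j}\psi_j$ with independent signs and using Khintchine's inequality. The second gives (2.3) for $k=m-1$. The first gives (4.2) with only the terms $k=0$ and $k=m-1$, already split by Hölder's inequality. The rest of the proof is unchanged.

In the setting of [14, Theorem 4], the hypothesis of Theorem 1 holds at order $n_1$. Indeed (1.2) gives $\nabla K\in L^q+L^\infty$, and $q\ge p_{n_1}'>\mathfrak b_{n_1}$.

## Appendix B. Two counterexamples

**Proposition B.1.** *Let $d=2$ and $K=\chi(x)\cos\ln|x|$, where $\chi\in C_c^\infty$ is radial and equals $1$ near $0$. There exist $c,t_0>0$, a bounded compactly supported $f^{\rm in}$, and data $\boldsymbol\rho^{\rm in}$ along a sequence $\hbar\to0$ satisfying the assumptions of Theorem 3, such that $W(0)\to0$ and*
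$$W(t)\ge c\,W(0)\exp\Big(ct\sqrt{\ln(1/W(0))}\Big)\qquad\text{for }t\le t_0.$$

*Proof.* We have $|\nabla^jK|\le C|x|^{-j}$. Hence the second differences of $\nabla K$ with step $y$ are $O(|y|)$ in $L^1$, and $\nabla K\in B^1_{1,\infty}$. Also $\nabla K\in L^{3/2}$, so $T=\infty$.

**Step 1. A force that is not Lipschitz.** Consider data
$$a^{\rm in}(z)\big(1+\cos\ln|x\wedge\xi|\big)+\sigma(z),$$
where $0\le a^{\rm in}\in C_c^\infty(\mathbb R^4\setminus\{0\})$, $0\le\sigma\le\eta\mathbf 1_{B_1}$, and both are invariant under simultaneous rotations of $x$ and $\xi$.

Since $\nabla K\in L^1$, the support and the density stay bounded on an interval $[0,t_0]$ independent of $\sigma$. The force is central and log-Lipschitz. So $x\wedge\xi$ is conserved and, for small $t_0$, the inverse flow is locally $\frac12$-Hölder and $|z|^{1.1}\le|Z_t(z)|\le|z|^{0.9}$ near $0$. If $a$ denotes the transport of $a^{\rm in}$, then
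$$\rho_f(t,y)=A(t)+\operatorname{Re}\big(B(t)|y|^i\big)+O(|y|^{1/2}+\eta),\qquad B(t)=\int a(t,0,\xi)|\xi_2|^i\,d\xi,$$
with $A$ bounded. The Beta integral $\int_0^{2\pi}|\sin\vartheta|^id\vartheta$ is nonzero. Concentrating $a^{\rm in}(0,\cdot)$ near a suitable circle therefore makes $\operatorname{Re}B(0)>0$.

Now $E_f(t,0)=0$, and $\Delta K=-|y|^{-2}\cos\ln|y|$ near $0$. Taylor's formula and rotation invariance give
$$E_f(t,x)=-\frac x2\int_{|y|>2|x|}\Delta K\,\rho_f\,dy+O(|x|)=\Big(\frac\pi2\operatorname{Re}B(t)+O(\eta)\Big)x\ln\frac1{|x|}+O(|x|).$$
For small $\eta$, $t_0$ and $|x|$, we conclude that $E_f=\kappa(t,x)\,x$ with $\kappa\ge2c_1\ln(1/|x|)$, where $c_1>0$ is independent of $\sigma$.

**Step 2. Two classical solutions.** Let $\varepsilon_j=\varepsilon_0^{10^j}$ with $\varepsilon_0$ small. Define $f^{\rm in}$ by letting $\sigma$ spread a mass $\varepsilon_j^{10}$ uniformly on each shell $\{\varepsilon_j^2\le|z|\le2\varepsilon_j^2\}$, and normalize $a^{\rm in}$ so that the total mass is one.

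Fix a large $k$ and put $\varepsilon=\varepsilon_k$. Obtain $g^{\rm in}$ by moving the $k$-th mass uniformly onto $\{\varepsilon\le|x|\le2\varepsilon,\ |\xi|\le\varepsilon\}$. Then $W_2(f^{\rm in},g^{\rm in})\le C\varepsilon^6$, where $W_2$ is the usual Wasserstein distance. Step 1 applies to both solutions.

The support of $f(t)$ avoids $\{\varepsilon^{3/2}<|z|<\varepsilon^{1/4}\}$. Under the flow of $g$, the moved mass stays in $\{|z|\le\varepsilon^{1/2}\}$, where $\kappa\ge\omega^2:=c_1\ln(1/\varepsilon)$. Comparing $X''=\kappa X$, along the initial direction of $X$, with $X''=\omega^2X$ gives $|X_t|\ge\varepsilon e^{\omega t}/4$. So the moved mass lies at distance at least $\varepsilon e^{\omega t}/8$ from the support of $f(t)$. Hence
$$W_2(f(t),g(t))\ge\varepsilon^6e^{\omega t}/8.$$

**Step 3. Quantization.** Let $\boldsymbol\rho^{\rm in}=\int g^{\rm in}(z)|\phi_z\rangle\langle\phi_z|\,dz$, where $\phi_z$ are coherent states whose profile has its Fourier transform in $C_c^\infty$. Then $\boldsymbol\rho^{\rm in}\le Ch^d$ and its momenta are bounded, so the assumptions of Theorem 3 hold.

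Quantizing one variable of a classical coupling gives $W(0)\le C\varepsilon^6+C\sqrt\hbar$ and $W_{2,\hbar}(g^{\rm in},\boldsymbol\rho^{\rm in})\le C\sqrt\hbar$. By Theorem 3, $W_{2,\hbar}(g(t),\boldsymbol\rho(t))\to0$ as $\hbar\to0$, uniformly on $[0,t_0]$.

By [6, Theorem 2.4], the Husimi transform $\tilde f$ of $\boldsymbol\rho$ satisfies $W_2(\nu,\tilde f)^2\le W_{2,\hbar}(\nu,\boldsymbol\rho)^2+d\hbar$ for every probability density $\nu$ with finite second moments. Therefore
$$W_2(f(t),g(t))\le W(t)+W_{2,\hbar}(g(t),\boldsymbol\rho(t))+2\sqrt{d\hbar}.$$
Choosing $\hbar=\hbar_k$ small enough gives $W(0)\le C\varepsilon^6$ and $W(t)\ge\varepsilon^6e^{\omega t}/16$ on $[0,t_0]$. Let $k\to\infty$. ∎

**Proposition B.2.** *Let $\hbar=1$ and let $n>\max(d,20)$ be even. There exist $K\in W^{1,\infty}$ with $\nabla^2K\in L^2$, data for which $M_n^{\rm in}+\|\langle\mathbf p\rangle^n\boldsymbol\rho^{\rm in}\|_{\mathcal L^\infty}$ is uniformly bounded, and times $\tau\to0$, such that $\|\mathbf p_1^n\boldsymbol\rho(\tau)\|_{\mathcal L^\infty}\to\infty$.*

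For such a kernel $\mathfrak b$ is arbitrary, so $n_1=n$ is admissible in [14, Theorem 5].

*Proof.* Let $\phi$ be a real even Schwartz function with $\|\phi\|_2=1$ and momenta in $B_1$, and let $\chi=\phi^2$. For $\mu\in\{100^j:j\ge1\}$, put $\alpha=\mu^{-n/2}$ and $\ell^d=\mu^{n/2}$. Define
$$K=\sum_\mu\mu^{-3}\ell^{-d/2}\chi(x/\ell)\cos(\mu x_1).$$
For a given $\mu$, let $A=1+\alpha e^{i\mu x_1}$, $c_\mu=(2+\alpha^2)^{-1}$, and
$$\boldsymbol\rho^{\rm in}=c_\mu\big(|\phi\rangle\langle\phi|+A\Gamma A^*\big),\qquad\Gamma=\ell^{-d}\int\chi(y/\ell)\,|\phi(\cdot-y)\rangle\langle\phi(\cdot-y)|\,dy.$$
The operator $\Gamma$ has trace one, operator norm $O(\ell^{-d})$ and momenta in $B_1$. This gives the stated bounds on the data.

Put $\eta=\alpha\mu^{-3}\ell^{-d/2}=\mu^{-3-3n/4}$. Considering Fourier supports, we find
$$V(0)=c_\mu\eta\cos(\mu x_1)\,\big(\chi(\cdot/\ell)*\rho_\Gamma\big),$$
where $\rho_\Gamma$ is the density of $\Gamma$. The last factor is bounded and tends locally uniformly to $\int\chi^2>0$.

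Under the free evolution, $K$ sees only the part of the density with frequencies near $\pm\mu e_1$. This part is $O(\alpha)$ in $L^1$, and its time derivative is $O(\alpha\mu^2)$. The true and free evolutions differ in trace norm by at most $2t\sup\|V\|_\infty$. Hence, for $t\le\tau=\epsilon\mu^{-2}$ with $\epsilon$ small and fixed,
$$\|V(t)-V(0)\|_\infty\le C\epsilon\eta.$$

In $L^2$ we have $\boldsymbol\rho^{\rm in}\phi=v+O(\mu^{-n})$, where $v=c_\mu(\phi+\Gamma\phi)$ has momenta in $B_1$. Duhamel's formula gives
$$U(\tau)v=e^{i\tau\Delta/2}v-i\tau V(0)v+O(\epsilon\tau\eta).$$
For large $\mu$, the function $V(0)v$ has norm at least $c\eta$ and momenta in $\{|\xi_1|\ge\mu/2\}$. Since $\boldsymbol\rho(\tau)U(\tau)\phi=U(\tau)\boldsymbol\rho^{\rm in}\phi$, we conclude that
$$\|\mathbf p_1^n\boldsymbol\rho(\tau)\|_{\mathcal L^\infty}\ge c\mu^n\tau\eta-C=c\,\epsilon\,\mu^{n/4-5}-C\longrightarrow\infty.\qquad∎$$
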